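\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Sph{\mathbb{S}^2}
\def\cF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\gen{\mathfrak{g}}
\def\dH{\,d\mathcal{H}^2}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Exact ground states of two-phase membranes]{Exact ground states and pattern formation for two-phase Canham--Helfrich membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Biomembranes, Canham--Helfrich energy, pattern formation, calibration, elastica}
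\subjclass{49Q10, 49S05, 53A05, 74K15}

\begin{document}

\begin{abstract}
We study doubly periodic two-component membranes whose composition is coupled to their mean curvature, without a small-slope approximation and without a symmetry ansatz. For sharp interfaces we compute the minimal energy per unit area among all immersed surfaces, for all values of the surface tension, bending rigidity, coupling and line tension. The ground states are planes, straight periodic stripes, or, in a narrow window, looped elastica cylinders, and the critical parameters are explicit. The same classification holds exactly for the phase-field energy with thin interfaces, uniformly in the size of the periodicity cell. The main tool is an identity that uses the degree of the Gauss map to write the excess energy as a sum of nonnegative terms.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about domains in a lipid membrane whose two components prefer to bend in opposite directions. In the framework of Canham and Helfrich \cite{Can,Hel}, see \cite{LA,KAKT,JL}, such a membrane is a surface $\Sigma$ carrying an order parameter $u:\Sigma\to[-1,1]$, with energy
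\begin{equation}\label{eq:full}
\int_\Sigma\Big(W(u)+\frac b2|\nabla u|^2+\sigma+\frac\kappa2H^2-\Lambda uH+\bar\kappa K\Big)\dH .
\end{equation}
Here $H$ and $K$ are the sum and the product of the principal curvatures. The double-well potential $W$ and the gradient term give a line tension to the interfaces between the pure phases $u=\pm1$. The constants $\sigma,\kappa>0$ are the surface tension and the bending rigidity, and $\Lambda>0$ gives the two phases the spontaneous curvatures $\pm\Lambda/\kappa$. The last term depends only on the genus. If $\Sigma$ is the graph of a function $h$ with small slope, then $H\approx-\Delta h$, and up to a constant \eqref{eq:full} reduces to the model of \cite{LA,KSA},
\begin{equation}\label{eq:small}
\int\Big(W(u)+\frac b2|\nabla u|^2+\frac\sigma2|\nabla h|^2+\frac\kappa2|\Delta h|^2+\Lambda u\Delta h\Big)\,dx .
\end{equation}
For both energies one would like to know for which parameters a pattern forms, and which pattern it is.

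Most rigorous answers concern \eqref{eq:small}. Regimes without microstructure are treated by $\Gamma$-convergence in \cite{FHLZ,BKM}. Ginster, Pe\v si\'c and Zwicknagl \cite{GPZ}, whose paper is our starting point, found the scaling of the minimal energy in one dimension. They left open the critical values of the parameters and the higher-dimensional problem. For sharp interfaces, eliminating $h$ from \eqref{eq:small} leads to the perimeter plus a Yukawa repulsion, and Reggiani \cite{Reg} recently proved that stripes are optimal for that energy in dimensions $2\le d\le7$. This is the closest earlier result. Its proof is Fourier-analytic, and uses that $u=\pm1$ and that the energy is quadratic in $h$. Stripes had been obtained before for isotropic power-law kernels near criticality \cite{DR}, and for anisotropic diffuse-interface models \cite{DKR}.

The small-slope approximation requires $\Lambda^2\ll\kappa\sigma$, and it excludes buds, tubes and necks by construction. For the geometric energy \eqref{eq:full} these are serious competitors. In the physics literature, one-dimensional profiles were computed in \cite{KAKT}, and phase diagrams were obtained by comparing stripes with arrays of caps and buds \cite{GG,HMO}. The mathematical literature provides existence results for closed two-phase membranes \cite{CMV,BLS} and results on the sharp-interface limit \cite{OR}. We are not aware of a proof that any pattern is a global minimizer of \eqref{eq:full}.

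We give such a proof here, for sharp and for thin diffuse interfaces, and we determine the critical parameters. The method is a calibration. Completing squares against a topological degree goes back to Belavin and Polyakov \cite{BP}, and nonlinear divergence terms were used by Jin and Kohn \cite{JK} to prove optimality of one-dimensional profiles. A decomposition of the same general shape as ours, into a weighted topological density, a divergence and a nonnegative remainder, appears in Duan's work \cite{Duan} on a single chiral skyrmion.

The results are stated in Section \ref{sec:main}. Section \ref{sec:prelim} collects three integral identities, from which the calibration inequalities are derived in Section \ref{sec:cal}. The minimal energy is computed in Section \ref{sec:energy}, and the minimizers are characterized in Section \ref{sec:min}.

\medskip
\noindent\textbf{Notation.}
Let $\T$ be a flat two-dimensional torus of area $|\T|$, for example $\T_L:=\R^2/L\Z^2$. A \emph{membrane over $\T$} is an immersion $X:\Sigma\to\T\times\R$ of class $C^1\cap W^{2,2}$ of a closed, connected, oriented surface $\Sigma$ whose projection to $\T$ has degree one. In terms of the unit normal $\nu$ and the induced area measure $\mathcal H^2$, this means
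\begin{equation}\label{eq:deg}
\int_\Sigma\nu_3\dH=|\T| .
\end{equation}
Overhangs and self-intersections are allowed, and so is any genus $\gen$. Necessarily $\gen\ge1$, since maps $\Sph\to\T$ have degree zero. We write $A=\nabla\nu$, $H=\operatorname{tr}A$, $K=\det A$, and $\vt:=\arccos\nu_3\in[0,\pi]$ for the tilt angle.

\begin{assumption}\label{ass}
We assume $\gamma:=-\bar\kappa/\kappa\ge\frac12$ and
\begin{itemize}
\item[(H1)] $W\in C([-1,1];[0,\infty))$ is even and $W(\pm1)=0$,
\item[(H2)] $W(u)\ge c_W(1-|u|)^2$ for some $c_W>0$.
\end{itemize}
\end{assumption}

\begin{remark}
Apart from evenness, these are the conditions on $W$ in \cite{GPZ}. They hold for $1-u^2$, for $(1-u^2)^2$ and for the logarithmic potential listed there. The condition on $\bar\kappa$ serves only to compare different genera, and reported values for lipid bilayers are near $\gamma=1$ \cite{HBD}. If only $\gen=1$ is admitted, then $\int K=0$ and all results hold for every $\bar\kappa$.
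\end{remark}

We measure lengths in units of $(\kappa/\sigma)^{1/2}$ and energies in units of $\kappa$, and set
\[
\lambda:=\frac{\Lambda}{(\kappa\sigma)^{1/2}},\qquad \rho:=\Big(\frac b{\kappa\sigma}\Big)^{1/2},\qquad \eps:=\sigma,\qquad m:=\int_0^1\sqrt{2W}\,du,\qquad \tau:=2m\rho .
\]
Then \eqref{eq:full} becomes
\[
\cF_\eps(X,u):=\int_\Sigma\Big(\frac{W(u)}\eps+\frac{\eps\rho^2}2|\nabla u|^2+1+\frac12H^2-\lambda uH-\gamma K\Big)\dH .
\]
It is defined on the set $\cA_\eps(\T)$ of pairs consisting of a membrane $X$ over $\T$ and $u\in W^{1,2}(\Sigma;[-1,1])$. The number $\tau$ is the line tension, and $\eps$ measures the width of the interfaces. The sharp-interface energy, which is that of J\"ulicher and Lipowsky \cite{JL} for two symmetric phases, is
\[
\cF_0(X,u):=\frac\tau2|Du|(\Sigma)+\int_\Sigma\Big(1+\frac12H^2-\lambda uH-\gamma K\Big)\dH .
\]
Its domain $\cA_0(\T)$ is defined in the same way with $u\in BV(\Sigma;\{-1,1\})$.

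\subsection{Overview and main results}\label{sec:main}
All critical values are expressed through the functions
\[
k_e(\psi):=(2-2e\cos\psi)^{1/2},\qquad e\in[0,1].
\]
The mean value $\bar k(e):=\frac1\pi\int_0^\pi k_e\,d\psi$ has derivative $-\frac1\pi\int_0^\pi\cos\psi/k_e\,d\psi<0$, and it decreases from $\sqrt2$ to $4/\pi$. For $0<\lambda<\sqrt2$ we put
\[
\underline e:=1-\frac{\lambda^2}2,\qquad
\bar e:=\begin{cases}1&\text{if }\lambda\le4/\pi,\\ \bar k^{-1}(\lambda)&\text{if }\lambda>4/\pi.\end{cases}
\]
Since $k_{\bar e}(0)<\lambda$, we have $\underline e<\bar e$. For $e\in(\underline e,1]$ the equation $k_e(\vt_*)=\lambda$ is solved by $\vt_*:=\arccos(\underline e/e)\in(0,\frac\pi2)$, and we set
\begin{equation}\label{eq:tau0}
\tau_0(e):=2\int_0^{\vt_*}(\lambda-k_e)\,d\psi,\qquad\text{so that}\qquad \tau_0'(e)=2\int_0^{\vt_*}\frac{\cos\psi}{k_e}\,d\psi>0 .
\end{equation}
Note that $\tau_0(e)\to0$ as $e\downarrow\underline e$. The critical line tension and the ground state energy will be
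\[
\tau_c:=\tau_0(\bar e),\qquad e_*:=\tau_0^{-1}\big(\min\{\tau,\tau_c\}\big).
\]

Next we describe the optimal configurations. A function $\psi:\R\to\R$ generates the cylinder
\begin{equation}\label{eq:cyl}
X(s,y)=\Big(\int_0^s\cos\psi,\ y,\ -\int_0^s\sin\psi\Big),\qquad \nu=(\sin\psi,0,\cos\psi),\qquad H=\psi' .
\end{equation}
For $e<1$ consider the equation
\begin{equation}\label{eq:ode}
\psi'=u\,k_e(\psi).
\end{equation}
Where $u=\pm1$ is constant it implies $\psi''=e\sin\psi$, so the profile is an arc of an Euler elastica. The \emph{stripes} with parameter $e$ are obtained if $u=u(s)$ jumps from $1$ to $-1$ whenever $\psi$ reaches $\vt_*$, and back whenever $\psi$ reaches $-\vt_*$. They form a corrugated $C^{1,1}$ graph of period $2\tau_0'(e)$ on which the two phases have equal area. The \emph{loops} are obtained if $u\equiv1$ or $u\equiv-1$. They intersect themselves, and their horizontal period is $2\int_0^\pi\cos\psi/k_e\,d\psi>0$. We identify configurations that differ by a reparametrization, a translation or a rotation about the vertical axis. A cylinder of horizontal period $p$ defines a membrane over $\T$ if the dual lattice of $\T$ contains a vector of length $1/p$.

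\begin{theo}\label{th:sharp}
Let $0<\lambda<\sqrt2$ and $\tau>0$. For every flat torus $\T$ and every $(X,u)\in\cA_0(\T)$,
\begin{equation}\label{eq:main}
\cF_0(X,u)\ge e_*|\T| ,
\end{equation}
and $L^{-2}\inf_{\cA_0(\T_L)}\cF_0=e_*+O(L^{-2})$ as $L\to\infty$. Equality in \eqref{eq:main} holds
\begin{enumerate}
\item for $\tau<\tau_c$, precisely for the stripes with parameter $e_*$;
\item for $\tau\ge\tau_c$ and $\lambda\le4/\pi$, precisely for horizontal planes with $u\equiv1$ or $u\equiv-1$;
\item for $\tau>\tau_c$ and $\lambda>4/\pi$, precisely for the loops with parameter $\bar e$.
\end{enumerate}
\end{theo}

The remaining values of $\lambda$ are elementary. The limiting energy per area is $0$ for $\lambda=\sqrt2$, and $-\infty$ for $\lambda>\sqrt2$ because of long tubes (Proposition \ref{prop:tubes}). For $\lambda\le4/\pi$ we have $k_{\bar e}(\psi)=2\sin(\psi/2)$, and hence
\begin{equation}\label{eq:tauc}
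\tau_c=4\lambda\arcsin\frac\lambda2+4\sqrt{4-\lambda^2}-8=\lambda^2+\frac{\lambda^4}{48}+O(\lambda^6).
\end{equation}
To leading order in $\lambda$, the condition $\tau<\tau_c$ thus reads $\Lambda^2>2m(b\sigma\kappa)^{1/2}$. This agrees with the scaling found in \cite{GPZ} and with the critical constant of the small-slope model, see \cite{Reg}. The transitions at $4/\pi$ and $\sqrt2$ have no counterpart in \eqref{eq:small}. The first comes from the same one-dimensional integral as the classical threshold for spirals in chiral magnets \cite{BH}.

Our second result is that the same picture holds for the phase-field energy at positive $\eps$.

\begin{theo}\label{th:diffuse}
Let $0<\lambda<\sqrt2$ and $\tau_{\min}>0$. There are $\eps_0,C>0$, depending only on $W$, $\lambda$ and $\tau_{\min}$, with the following property. For every $\eps\in(0,\eps_0]$ there is a number $\tau_{c,\eps}$, and for every $\tau\ge\tau_{\min}$ a number $e_{*,\eps}$, such that
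\[
|\tau_{c,\eps}-\tau_c|+|e_{*,\eps}-e_*|\le C\eps^{1/2}
\]
and all assertions of Theorem \ref{th:sharp} hold for $\cF_\eps$ on $\cA_\eps(\T)$, with $\tau_{c,\eps}$ and $e_{*,\eps}$ in place of $\tau_c$ and $e_*$. The stripes are again periodic graphs of the form \eqref{eq:cyl} with $u=u(s)$. Their jumps are replaced by the monotone transition layers described in Section \ref{sec:ub}.
\end{theo}

We stress that $\eps_0$ does not depend on the torus. In cases (1) and (2) the minimizers are graphs, so they also solve the problem among embedded surfaces. If only graphs are admitted, the loop phase disappears.

\begin{theo}\label{th:graph}
Restrict $\cA_\eps(\T)$, $\eps\ge0$, to graphs of functions in $C^1(\T)\cap W^{2,2}(\T)$. Then Theorems \ref{th:sharp} and \ref{th:diffuse} hold with $\bar e:=1$ for all $\lambda\in(0,\sqrt2)$. Formula \eqref{eq:tauc} and case (2) apply in this whole range, and case (3) is absent.
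\end{theo}

\begin{remark}
We do not prescribe the average of $u$. The lower bounds hold a fortiori under the constraint $\int_\Sigma u=0$ imposed in \cite{GPZ}, and the stripes satisfy it. In the other two cases the constraint changes the minimal energy per area only by $O(L^{-1})$. Indeed, one can join $(\psi,u)$ to $(-\psi,-u)$ along two lines on which $\vt=0$.
\end{remark}

Three questions are not settled here. We do not determine the optimal \emph{embedded} surfaces in case (3); their energy per area lies between the values for immersions and for graphs. We do not treat wide interfaces. Finally, on tori that do not fit the optimal period we do not identify the minimizers.

Let us sketch the proof of \eqref{eq:main}. By \eqref{eq:deg}, subtracting $e|\T|$ from the energy turns the area term into $\frac12k_e(\vt)^2$. For cylinders one can then complete the square $\frac12(\psi'-uk_e)^2$. This leaves the term $-u\,\frac d{ds}S(\psi)$ with $S'=\lambda-k_e$, which the line tension controls as long as $2|S|\le\tau$. On a general surface we replace $\frac d{ds}S$ by $\dv(S(\vt)n)$, where $n$ is the direction of steepest descent. The result is an error that is linear in the curvature in the horizontal direction and has no sign. To absorb it we subtract $\mu(\vt)K$, whose integral is topological for every function $\mu$. Exactly one choice of $\mu$ completes the square, and the method works if $0\le\mu\le2$. The key point, Lemma \ref{lem:mu}, is that this holds as long as the loops do not have energy per area below $e$. For $\eps>0$ both $S$ and $\mu$ have to depend on $u$, and we construct them around an exact transition layer.

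\section{Preliminaries}\label{sec:prelim}
Let $X$ be a membrane. On the open set $U:=\{0<\vt<\pi\}\subseteq\Sigma$ we write $\nu=(\sin\vt\cos\varphi,\sin\vt\sin\varphi,\cos\vt)$ and use the positively oriented orthonormal tangent frame
\[
n:=(\cos\vt\cos\varphi,\cos\vt\sin\varphi,-\sin\vt),\qquad t:=(-\sin\varphi,\cos\varphi,0).
\]
The components of $A$ and $\nabla u$ in this frame are denoted by $A_{ij}$ and $u_i$. We have $d\nu=n\,d\vt+t\sin\vt\,d\varphi$ and $dn=-\nu\,d\vt+t\cos\vt\,d\varphi$. Since $A$ is symmetric, this gives
\begin{equation}\label{eq:frame}
\nabla\vt=A_{11}n+A_{12}t,\qquad \sin\vt\,\nabla\varphi=A_{12}n+A_{22}t,\qquad \dv n=\cot\vt\,A_{22}.
\end{equation}
The gradient of a Sobolev function vanishes almost everywhere on each level set. Hence $A=0$ a.e.\ in $\Sigma\setminus U$, and $A_{11}=A_{12}=K=0$ a.e.\ on each level set of $\vt$.

\begin{proposition}\label{prop:null}
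\begin{enumerate}
\item If $f:[0,\pi]\to\R$ is bounded and has finitely many discontinuities, then
\begin{equation}\label{eq:n1}
\int_\Sigma f(\vt)K\dH=(1-\gen)\int_{\Sph}f(\vt)\dH .
\end{equation}
\item Let $T:[-1,1]\times[0,\pi]\to\R$ be Lipschitz, of class $C^1$ except at finitely many values of $\vt$, and zero for $\vt\in\{0,\pi\}$. For $u\in W^{1,2}(\Sigma;[-1,1])$,
\begin{equation}\label{eq:n2}
\int_U\big(T_uu_1+T_\vt A_{11}+T\cot\vt\,A_{22}\big)\dH=0 .
\end{equation}
If $S$ is such a function which depends only on $\vt$, then for $u\in BV(\Sigma;\{-1,1\})$,
\begin{equation}\label{eq:n2bv}
\int_Uu\big(S'A_{11}+S\cot\vt\,A_{22}\big)\dH+\int_US\,n\cdot dDu=0 .
\end{equation}
\item For $G\in C^1([-1,1])$, $\chi\in C_c^\infty(0,\pi)$ and $u\in W^{1,2}(\Sigma;[-1,1])$,
\begin{equation}\label{eq:n3}
\int_U\frac1{\sin\vt}\Big(G(u)\chi'(\vt)K+G'(u)\chi(\vt)(u_1A_{22}-u_2A_{12})\Big)\dH=0 .
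\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We can approximate $X$ in $C^1\cap W^{2,2}$ by smooth immersions, and the normals then converge in $C^0\cap W^{1,2}$.

(1) For smooth $X$, the form $K\dH$ is the pullback of the area form of $\Sph$ under $\nu$, and $\deg\nu=1-\gen$ by the Gauss--Bonnet theorem. This gives \eqref{eq:n1} for continuous $f$, and the identity passes to the limit in $X$. The general case follows by dominated convergence, since $K=0$ a.e.\ on level sets of $\vt$.

(2) We have $|T|\le C\sin\vt$. Therefore $Y:=T(u,\vt)n$, extended by zero, is a Lipschitz function of $(u,\nu)$, and so a tangent field in $L^\infty\cap W^{1,2}$. Its divergence vanishes a.e.\ outside $U$, and by \eqref{eq:frame} it equals the integrand of \eqref{eq:n2} in $U$. In a chart with area element $j\in C^0\cap W^{1,2}$ we have $\dv Y=j^{-1}\partial_i(jY^i)$, so $\int_\Sigma\dv Y=0$. The field $S(\vt)n$ is moreover continuous. It can thus be integrated by parts against a bounded $BV$ function, which gives \eqref{eq:n2bv}.

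(3) The form $\chi(\vt)\,d\varphi$ is smooth on $\Sph$, and by \eqref{eq:frame} the left-hand side of \eqref{eq:n3} is $\int_\Sigma d\big(G(u)\,\nu^*(\chi\,d\varphi)\big)$. This vanishes by Stokes' theorem if $\nu$ and $G(u)$ are smooth. In general we approximate $\nu$ as above and $G(u)$ boundedly in $W^{1,2}$.
\end{proof}

\section{Calibration inequalities}\label{sec:cal}
Throughout this section $0<\lambda<\sqrt2$, $e\in(\underline e,\bar e]$ and $k:=k_e$.

\subsection{Sharp interfaces}
The function $S_0(\vt):=\int_0^\vt(\lambda-k)$ is strictly concave on $[0,\pi]$. It has its maximum $\tau_0(e)/2$ at $\vt_*$, and $S_0(\pi)=\pi(\lambda-\bar k(e))\le0$. Let $\vt_0\in(\vt_*,\pi]$ be its positive zero. Note that $\vt_0<\pi$ if $e<\bar e$. We define
\[
S:=\max\{S_0,0\},\qquad \alpha_0:=\lambda-S',\qquad \mu:=\frac{S\cot\vt-S'}{k},
\]
with the conventions $S'(\vt_0):=0$ and $\mu(0):=\mu(\pi):=0$. Thus $\alpha_0=k$ on $(0,\vt_0)$, while $\alpha_0=\lambda<k$ and $\mu=0$ on $[\vt_0,\pi)$. In both cases
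\begin{equation}\label{eq:mu}
\lambda-S\cot\vt=(1-\mu)\alpha_0 .
\end{equation}

\begin{lemma}\label{lem:mu}
There holds $0<\mu<\frac12$ on $(0,\vt_0)$.
\end{lemma}

\begin{proof}
Since $k^2=2(1-e)+4e\sin^2(\vt/2)$, the quotient $k(\vt)/\vt$ is nonincreasing. Using $\cot\vt<1/\vt$ we obtain on $(0,\vt_0)$
\[
(1-\mu)k>\lambda-\frac S\vt=\frac1\vt\int_0^\vt k\ge\frac k2 ,
\]
which is the upper bound.

For the lower bound we show that $P:=S_0\cos\vt-S_0'\sin\vt$ is positive on $(0,\pi)$. For fixed $e$ we have $\partial_\lambda P=\vt\cos\vt-\sin\vt<0$. As $\lambda\le\bar k(e)$, it suffices to treat $\lambda=\bar k(e)$. Then $S_0(\pi)=0$, so $P(0)=P(\pi)=0$. Moreover
\[
P'=-B\sin\vt,\qquad B:=S_0+S_0''=S_0-k',\qquad B(0)\le0=B(\pi).
\]
From $kk'=e\sin\vt$ we get $(k')^2=1-k^2/4-(1-e^2)k^{-2}$. Hence $k''=-k/4+(1-e^2)k^{-3}$ and
\[
B'=\lambda-\frac34k-\frac{1-e^2}{k^3}.
\]
This is a nonconstant, analytic and concave function of $k$, and $k$ is strictly increasing in $\vt$. So $[0,\pi]$ splits into three consecutive, possibly degenerate intervals on which $B$ strictly decreases, strictly increases and strictly decreases. In view of the boundary values, $B<0$ inside the first interval and $B>0$ inside the last. There is therefore $\hat\vt\in[0,\pi]$ with $B<0$ on $(0,\hat\vt)$ and $B>0$ on $(\hat\vt,\pi)$. Thus $P$ first strictly increases and then strictly decreases. Since it vanishes at both ends, it is positive in between.
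\end{proof}

\begin{proposition}\label{prop:sharp}
For all $(X,u)\in\cA_0(\T)$,
\begin{equation}\label{eq:id}
\begin{split}
\cF_0(X,u)-e|\T|={}&\int_UQ_0\dH+\frac12\int_{\Sigma\setminus U}k^2\dH\\
&+\Big(\frac\tau2|Du|(\Sigma)+\int_US\,n\cdot dDu\Big)+(\gen-1)\int_{\Sph}(\gamma-\mu)\dH,
\end{split}
\end{equation}
where
\[
Q_0:=\frac12\big(A_{11}+(1-\mu)A_{22}-u\alpha_0\big)^2+\frac{\mu(2-\mu)}2A_{22}^2+\mu A_{12}^2+\frac{k^2-\alpha_0^2}2 .
\]
If $\tau=\tau_0(e)$, then $\cF_0(X,u)\ge e|\T|$, with equality if and only if
\begin{itemize}
\item[(E1)] $\gen=1$, and $k(\vt)=0$ and $|u|=1$ a.e.\ in $\Sigma\setminus U$;
\item[(E2)] $\vt<\vt_0$ and $A=u\,k(\vt)\,n\otimes n$ a.e.\ in $U\cap\{|u|=1\}$;
\item[(E3)] $\vt=\vt_*$ holds $|Du|$-a.e., and $Du=-n|Du|$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $1-e\nu_3=\frac12k(\vt)^2$. By \eqref{eq:deg} and \eqref{eq:n1},
\[
\cF_0-e|\T|=\frac\tau2|Du|(\Sigma)+\int_\Sigma\Big(\frac{k^2}2+\frac{H^2}2-\mu K-\lambda uH\Big)\dH+(\gen-1)\int_{\Sph}(\gamma-\mu)\dH .
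\]
We add \eqref{eq:n2bv}. By \eqref{eq:mu}, this replaces $\lambda uH$ by $u\alpha_0(A_{11}+(1-\mu)A_{22})$. Now \eqref{eq:id} follows from $u^2=1$ and
\begin{equation}\label{eq:alg}
\frac{H^2}2-\mu K=\frac12\big(A_{11}+(1-\mu)A_{22}\big)^2+\frac{\mu(2-\mu)}2A_{22}^2+\mu A_{12}^2 .
\end{equation}
If $\tau=\tau_0(e)$, then $0\le S\le\tau/2$, and $S=\tau/2$ only at $\vt_*$. By Lemma \ref{lem:mu} and $\gamma\ge\frac12$, all four terms in \eqref{eq:id} are then nonnegative, and they vanish exactly under the conditions (E1)--(E3).
\end{proof}

\subsection{The transition layer}
For the rest of this section we fix $e_0\in(\underline e,\bar e)$ and consider $e\in[e_0,\bar e]$. Then $\vt_*$ stays in a compact subset of $(0,\frac\pi2)$. In a neighbourhood of $\vt_*$ of fixed size, the functions $k$, $k'$, $S$ and $\mu$ are smooth and bounded away from zero, uniformly in $e$. All constants $c,C>0$, and the required smallness of $\eps$, depend only on $W$, $\lambda$ and $e_0$.

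We parametrize one half of the layer by $u\in[0,1]$. In the next lemma, $\Theta(u)$ is the tilt angle, $a(u)$ the curvature, and $g(u)/(\eps\rho)$ the slope of the order parameter.

\begin{lemma}\label{lem:layer}
For small $\eps>0$ there are a number $\rho=\rho_\eps(e)>0$, continuous in $e$, and functions $v,\Theta\in C([0,1])\cap C^1([0,1))$ such that, with
\begin{equation}\label{eq:aEg}
a(u):=\lambda u-v(u),\qquad E(u):=2\lambda\int_u^1a,\qquad g:=(2W+\eps E)^{1/2},
\end{equation}
there holds $v(0)=0$ and
\begin{equation}\label{eq:layer}
k(\Theta)^2=a^2+E,\quad v'=\frac{\eps\rho\,(kk')(\Theta)}g,\quad \Theta'=-\frac{\eps\rho a}g,\quad \int_0^1(\rho g+v\Theta')\,du=S(\Theta(1)).
\end{equation}
Moreover $c(1-u)\le E\le C(1-u)$ and
\begin{equation}\label{eq:est}
|v|+|\Theta-\vt_*|+|g-\sqrt{2W}|+|m\rho-S(\vt_*)|\le C\eps^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the closed ball of small fixed radius around $0$ in $C([0,1])$. For $v\in\mathcal B$ define $a,E,g$ by \eqref{eq:aEg}. Then $|E-\lambda^2(1-u^2)|\le2\lambda\|v\|_\infty(1-u)$. This gives the bounds on $E$, as well as $a^2+E=\lambda^2+O(\|v\|_\infty)$. It follows that
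\begin{equation}\label{eq:g}
g^2\ge c\eps(1-u),\qquad 0\le g-\sqrt{2W}\le C\eps^{1/2},\qquad \int_0^1\frac\eps g\,du\le C\eps^{1/2}.
\end{equation}
We may therefore define
\[
\Theta:=k^{-1}\big(\sqrt{a^2+E}\big),\qquad \rho:=\frac{S(\Theta(1))}{\int_0^1(g-\eps av/g)},\qquad \Psi(v)(u):=\eps\rho\int_0^u\frac{(kk')(\Theta)}g .
\]
The denominator of $\rho$ is $m+O(\eps^{1/2})$. Hence $c\le\rho\le C$ and $\|\Psi(v)\|_\infty\le C\eps^{1/2}$.

For $v,\tilde v\in\mathcal B$ we have $|E-\tilde E|\le C(1-u)\|v-\tilde v\|_\infty$. By \eqref{eq:g},
\[
|g-\tilde g|=\frac{\eps|E-\tilde E|}{g+\tilde g}\le C\min\{g,\tilde g\}\|v-\tilde v\|_\infty,\qquad \Big|\frac1g-\frac1{\tilde g}\Big|\le\frac Cg\|v-\tilde v\|_\infty .
\]
So $\Theta$ and $\rho$ are Lipschitz functions of $v$, uniformly in $\eps$, and $\Psi$ has Lipschitz constant at most $C\eps^{1/2}$. For small $\eps$ it is a contraction of $\mathcal B$, uniformly in $e$, and its fixed point depends continuously on $e$. The fixed point satisfies \eqref{eq:est} and the first two equations in \eqref{eq:layer}. Differentiating the first gives $(kk')(\Theta)\Theta'=-av'$, which yields the third. The fourth is then the definition of $\rho$.
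\end{proof}

We set $\tau_\eps(e):=2m\rho_\eps(e)$. By \eqref{eq:est},
\begin{equation}\label{eq:taueps}
|\tau_\eps(e)-\tau_0(e)|\le C\eps^{1/2}\qquad\text{for }e\in[e_0,\bar e].
\end{equation}

\subsection{Diffuse interfaces}

\begin{proposition}\label{prop:diffuse}
Let $\eps>0$ be small, $e\in[e_0,\bar e]$ and $\tau=\tau_\eps(e)$. Then $\cF_\eps(X,u)\ge e|\T|$ for all $\T$ and all $(X,u)\in\cA_\eps(\T)$. Equality holds if and only if \textup{(E1)}, \textup{(E2)} and the following condition are satisfied:
\begin{itemize}
\item[(E3$'$)] a.e.\ in $\{|u|<1\}$ there holds
\[
\vt=\Theta(|u|),\qquad A=\sgn(u)\,a(|u|)\,n\otimes n,\qquad \nabla u=-\frac{g(|u|)}{\eps\rho}\,n .
\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: Reduction to pointwise inequalities.}
Let $T$, $G$ and $\chi$ be as in Proposition \ref{prop:null}, with $T$ odd and $G$ even in $u$. Define the following functions of $(u,\vt)$:
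\[
\alpha:=\lambda u-T_\vt,\qquad \beta:=\lambda u-T\cot\vt,\qquad \tilde\mu:=\mu+\frac{G\chi'}{\sin\vt},\qquad \eta:=\frac{G'\chi}{\sin\vt},
\]
\[
\cD:=\frac W\eps-\frac{T_u^2}{2\eps\rho^2}+\frac{k^2-\alpha^2}2,\qquad
r:=(1-\tilde\mu)\alpha-\beta+\frac{\eta T_u}{\eps\rho^2},\qquad
N:=\tilde\mu(2-\tilde\mu)-\frac{\eta^2}{\eps\rho^2}.
\]
We proceed as in the proof of Proposition \ref{prop:sharp}, but now add \eqref{eq:n2}, subtract \eqref{eq:n3}, and use \eqref{eq:alg} with $\tilde\mu$. This gives
\begin{equation}\label{eq:id2}
\begin{split}
\cF_\eps-e|\T|={}&\int_UQ\dH+\int_{\Sigma\setminus U}\Big(\frac W\eps+\frac{\eps\rho^2}2|\nabla u|^2+\frac{k^2}2\Big)\dH\\
&+(\gen-1)\int_{\Sph}(\gamma-\mu)\dH,
\end{split}
\end{equation}
where
\begin{equation}\label{eq:Q}
\begin{split}
Q={}&\frac{\eps\rho^2}2\Big(u_1+\frac{T_u-\eta A_{22}}{\eps\rho^2}\Big)^2+\frac12\big(A_{11}+(1-\tilde\mu)A_{22}-\alpha\big)^2\\
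&+\Big[\frac{\eps\rho^2}2u_2^2+\eta u_2A_{12}+\tilde\mu A_{12}^2\Big]+\Big[\cD+rA_{22}+\frac N2A_{22}^2\Big].
\end{split}
\end{equation}
We will choose $T$, $G$ and $\chi$ so that both brackets are nonnegative. By symmetry it suffices to consider $u\in[0,1]$.

\emph{Step 2: Construction of $T$ near $\vt_*$.}
Let $\omega:=\eps(1-u)/g$, with $\omega(1):=0$. By (H2) and \eqref{eq:g},
\[
\omega\le C\eps\qquad\text{and}\qquad\omega\le Cg .
\]
For a number $M\ge1$ to be chosen, and $\eps\le1/M$, let
\[
\zeta(u):=\int_0^u(g+M\omega)\Big/\int_0^1(g+M\omega).
\]
Then $c(g+M\omega)\le\zeta'\le C(g+M\omega)\le C$, and so $0\le1-\zeta\le C(1-u)$. Until $M$ is fixed, the constants do not depend on it. With $\Theta=\Theta(u)$, put
\[
\xi:=\vt-\Theta,\qquad R:=S(\vt)-S(\Theta)-S'(\Theta)\xi,\qquad T^{\rm in}:=\int_0^u(\rho g+v\Theta')+v\xi+\zeta R .
\]
Since $S''=-k'$, we have $c\xi^2\le-R\le C\xi^2$ for $\vt$ near $\vt_*$. Clearly $T^{\rm in}(0,\cdot)=0$. From $E(1)=0$ we get $k(\Theta(1))=a(1)$, that is, $v(1)=S'(\Theta(1))$. With the last equation in \eqref{eq:layer} this shows $T^{\rm in}(1,\cdot)=S$. Differentiating and using \eqref{eq:layer}, we find for $T=T^{\rm in}$
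\[
T_u=\rho g+q\xi+\zeta'R,\qquad q:=\frac{\eps\rho k'(\Theta)}g\big(k(\Theta)-\zeta a\big),\qquad \alpha=a+\zeta\big(k(\vt)-k(\Theta)\big).
\]
We have $k(\Theta)-a=E/(k(\Theta)+a)=O(1-u)$. Hence $|q|\le C\omega$, and in particular $T^{\rm in}$ is $C^1$ up to $u=1$. Moreover, the function
\[
k-\alpha=(1-\zeta)\big(k(\vt)-k(\Theta)\big)+k(\Theta)-a
\]
and its first two derivatives in $\vt$ are $O(1-u)$. Taylor expansion at $\vt=\Theta$ therefore gives
\[
\frac{k^2-\alpha^2}2=\frac E2+\frac{gq}{\eps\rho}\,\xi+O\big((1-u)\xi^2\big).
\]
We insert this into the definition of $\cD$. The terms of order zero and one in $\xi$ cancel. Using $\eps(1-u)=g\omega$ and $q^2\le Cg\omega$, we obtain
\[
\eps\cD^{\rm in}=-\frac{g\zeta'R}\rho-\frac{(q\xi+\zeta'R)^2}{2\rho^2}+O(g\omega\xi^2)\ge\xi^2\big(c_1g\zeta'-C_1g\omega-C_1(\zeta')^2\xi^2\big).
\]
Now fix $M$ so large that $C_1\omega\le c_1\zeta'/4$. Since $\zeta'\le CMg$, we can then fix a small $\delta>0$ such that $C_1\zeta'\xi^2\le c_1g/4$ for $|\xi|\le3\delta$. From here on, constants may depend on $M$ and $\delta$. For small $\eps$ we have $|\Theta-\vt_*|\le\delta/2$, and hence
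\begin{equation}\label{eq:Din}
\cD^{\rm in}\ge c\,\frac{g^2\xi^2}\eps\qquad\text{for }\vt\in J:=[\vt_*-2\delta,\vt_*+2\delta].
\end{equation}

\emph{Step 3: Construction of $T$ away from $\vt_*$.}
Let $\Phi(u):=m^{-1}\int_0^u\sqrt{2W}$ and $T^{\rm out}:=\Phi(u)S(\vt)$. For $T=T^{\rm out}$,
\[
\alpha=\Phi\alpha_0-\lambda(\Phi-u),\qquad \cD^{\rm out}=\frac W\eps\Big(1-\frac{S^2}{m^2\rho^2}\Big)+\frac{k^2-\alpha^2}2 .
\]
Since $\Phi(1)=1$ and $\Phi'(1)=0$, we have $\frac12(1-u)\le\Phi-u\le1-u$ for $u$ near $1$. As $0\le\alpha_0\le2$, this implies
\[
\alpha^2\le\alpha_0^2-c\alpha_0(1-u)+C(1-u)^2
\]
for $u$ near $1$, and after enlarging $C$ for all $u\in[0,1]$. If $|\vt-\vt_*|\ge\delta$, then $1-S^2/(m\rho)^2\ge c$ by \eqref{eq:est}. By (H2) we can absorb $C(1-u)^2$ for small $\eps$, and obtain
\begin{equation}\label{eq:Dout}
\cD^{\rm out}\ge c\Big(\frac W\eps+\alpha_0(1-u)\Big)+\frac{k^2-\alpha_0^2}2\qquad\text{for }|\vt-\vt_*|\ge\delta .
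\end{equation}

\emph{Step 4: Gluing.}
Let $0\le\chi\le1$ be a fixed smooth function of $\vt-\vt_*$ that is supported in $J$ and equals $1$ for $|\vt-\vt_*|\le\delta$. Set
\[
T:=\chi T^{\rm in}+(1-\chi)T^{\rm out}.
\]
Then $T(0,\cdot)=0$ and $T(1,\cdot)=S$, and the odd extension of $T$ is admissible in Proposition \ref{prop:null}. By \eqref{eq:est} and $S'(\vt_*)=0$, for $\vt\in J$ the quantities
\[
\rho g-S(\vt_*)\Phi',\qquad q,\qquad \zeta'-\Phi',\qquad R-S(\vt)+S(\vt_*)
\]
are all $O(\eps^{1/2})$. Hence $|T^{\rm in}_u-T^{\rm out}_u|\le C\eps^{1/2}$. Integrating from $u=1$ gives
\[
|T^{\rm in}-T^{\rm out}|\le C\eps^{1/2}(1-u).
\]
For $\delta\le|\vt-\vt_*|\le2\delta$ we have $|\xi|\ge\delta/2$ and $\alpha_0\ge c$. There both $\cD^{\rm in}$ and $\cD^{\rm out}$ are at least $cg^2/\eps$, and $g^2/\eps\ge c(1-u)$. Since $\cD$ is a concave function of $(T_u,T_\vt)$ and $\alpha$ is bounded, in this region
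\[
\cD\ge\chi\cD^{\rm in}+(1-\chi)\cD^{\rm out}-C|T^{\rm in}-T^{\rm out}|\ge c\,\frac{g^2}\eps .
\]
Together with \eqref{eq:Din}, \eqref{eq:Dout} and (H2), we arrive at
\begin{equation}\label{eq:D}
\cD\ge\frac c\eps(1-u)^2\xi^2\quad\text{for }\vt\in J,\qquad
\cD\ge\frac c\eps(1-u)^2+\frac{k^2-\alpha_0^2}2\quad\text{for }\vt\notin J .
\end{equation}
The formulas for $T^{\rm in}_u$ and $T^{\rm out}_u$ also show that
\begin{equation}\label{eq:Tu}
|T_u|+|T_{u\vt}|+|T_{u\vt\vt}|\le Cg\qquad\text{for }\vt\in J .
\end{equation}

\emph{Step 5: Choice of $G$.}
Let $r_0:=(1-\mu)\alpha-\beta$. By \eqref{eq:mu} we have $r_0(1,\cdot)=0$, so \eqref{eq:Tu} yields $|r_0|+|\partial_\vt r_0|\le C(1-u)$ for $\vt\in J$. We define $G$ by
\[
G(1)=0,\qquad G'(u)=-\frac{\eps\rho\sin\Theta(u)}{g(u)}\,r_0(u,\Theta(u)).
\]
Then $|G'|\le C\omega\le C\eps$ and $|G|\le C\eps(1-u)$. Since $r_0(0,\cdot)=0$, the even extension of $G$ is $C^1$. At $\vt=\Theta(u)$ we have $\chi=1$, $\chi'=0$ and $T_u=\rho g$, so that $r(u,\Theta(u))=0$.

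For $\vt\in J$ we have
\[
r=r_0-\frac{G\chi'}{\sin\vt}\,\alpha+\frac{G'\chi\,T_u}{\eps\rho^2\sin\vt}.
\]
By \eqref{eq:Tu} and $g\omega=\eps(1-u)$ it follows that $|\partial_\vt r|\le C(1-u)$, and hence $|r|\le C(1-u)|\xi|$. Furthermore $\tilde\mu=\mu+O(\eps)$ and $\eta^2/\eps\le C\eps$, so $\tilde\mu\ge c$ and $N\ge c$ on $J$.

For $\vt\notin J$ we have $\eta=0$, $\tilde\mu=\mu$ and $N\ge\mu\ge0$. By \eqref{eq:mu}, $r=\mu\lambda(\Phi-u)$, so that $r^2\le CN(1-u)^2$.

In both cases \eqref{eq:D} gives $r^2\le C\eps N\cD\le N\cD$ for small $\eps$. Therefore
\begin{equation}\label{eq:br}
\cD+rA_{22}+\frac N2A_{22}^2\ge\frac14\Big(\cD+\frac N2A_{22}^2\Big)\ge0 .
\end{equation}

\emph{Step 6: Conclusion.}
For $0<\vt<\vt_0$ we have $\tilde\mu>0$ and $N>0$. Thus $\eta^2<2\eps\rho^2\tilde\mu$, and the first bracket in \eqref{eq:Q} is positive definite in $(u_2,A_{12})$. For $\vt\ge\vt_0$ it equals $\eps\rho^2u_2^2/2$. So $Q\ge0$, and the inequality follows from \eqref{eq:id2}.

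The last two terms in \eqref{eq:id2} vanish exactly under (E1). By \eqref{eq:D} and the construction, $\cD=0$ exactly if either $|u|=1$ and $\vt<\vt_0$, or $\vt=\Theta(|u|)$. By \eqref{eq:Q} and \eqref{eq:br}, $Q=0$ is then equivalent to
\[
\cD=0,\qquad A_{12}=A_{22}=u_2=0,\qquad A_{11}=\alpha,\qquad u_1=-\frac{T_u}{\eps\rho^2}.
\]
On the first part of the zero set of $\cD$ we have $\alpha=uk$ and $T_u=0$. On the second we have $\alpha=\sgn(u)a(|u|)$ and $T_u=\rho g(|u|)$. Since $\nabla u=0$ a.e.\ on $\{|u|=1\}$, these are the conditions (E2) and (E3$'$).
\end{proof}

\section{Proof of the formula for the minimal energy}\label{sec:energy}
From now on we treat $\eps=0$ and small $\eps>0$ together. In the second case we always assume $e\ge e_0$.

\subsection{Upper bound}\label{sec:ub}
We first define the stripes with parameter $e<1$ for $\eps>0$. Start from $\psi=0$ and $u=1$, and solve \eqref{eq:ode} until $\psi=\Theta(1)$. Then let $u$ decrease strictly from $1$ to $-1$ according to
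\begin{equation}\label{eq:trans}
u'=-\frac{g(|u|)}{\eps\rho},\qquad \psi=\Theta(|u|).
\end{equation}
By \eqref{eq:g} this layer has the finite length $2\eps\rho\int_0^1g^{-1}$, and by \eqref{eq:layer} it satisfies $\psi'=\sgn(u)a(|u|)$. Next solve \eqref{eq:ode} with $u=-1$ until $\psi=0$. If $\ell$ is the total length so far, extend by $(\psi,u)(s+\ell)=-(\psi,u)(s)$. Since $|\psi|\le\vt_*+C\eps^{1/2}<\frac\pi2$, the cylinder \eqref{eq:cyl} is a periodic $C^{1,1}$ graph.

\begin{proposition}\label{prop:ub}
On every torus that fits their period, the following configurations have energy $\cF_\eps=e|\T|$:
\begin{enumerate}
\item the stripes with parameter $e<\bar e$, if $\tau=\tau_\eps(e)$;
\item the horizontal planes with $u\equiv\pm1$, where $e=1$;
\item the loops with parameter $e=\bar e$, if $\lambda>4/\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
On a cylinder \eqref{eq:cyl} we have, in $U$,
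\begin{equation}\label{eq:ncyl}
n=\sgn(\sin\psi)\,\partial_sX,\qquad A=\psi'\,n\otimes n .
\end{equation}
So the stripes satisfy the equality conditions of Proposition \ref{prop:sharp} or \ref{prop:diffuse}. The claim for planes is clear. For the loops, $\cF_\eps-e|\T|$ is a multiple of the integral over one period
\[
\int\Big(\frac{k^2}2+\frac{(\psi')^2}2-\lambda|\psi'|\Big)ds=\int_0^{2\pi}(k-\lambda)\,d\psi=2\pi\big(\bar k(\bar e)-\lambda\big)=0 .\qedhere
\]
\end{proof}

\subsection{Lower bound}\label{sec:lb}

\begin{proof}[Proof of Theorems \ref{th:sharp} and \ref{th:diffuse}: the minimal energy]
For $\eps=0$ write $\tau_{c,0}:=\tau_c$ and $e_{*,0}:=e_*$. For $\eps>0$ choose $e_0\in(\underline e,\bar e)$ with $\tau_0(e_0)\le\tau_{\min}/2$. By \eqref{eq:taueps} we have $\tau_\eps(e_0)\le\tau_{\min}$ for small $\eps$. Set $\tau_{c,\eps}:=\tau_\eps(\bar e)$. If $\tau_{\min}\le\tau<\tau_{c,\eps}$, then by continuity there is $e_{*,\eps}\in[e_0,\bar e)$ with $\tau_\eps(e_{*,\eps})=\tau$. If $\tau\ge\tau_{c,\eps}$, let $e_{*,\eps}:=\bar e$. The estimate in Theorem \ref{th:diffuse} follows from \eqref{eq:taueps}, because $\tau_0'\ge c$ on $[e_0,\bar e)$ by \eqref{eq:tau0}.

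In all cases $\tau\ge\tau_\eps(e_{*,\eps})$, and $\cF_\eps$ is nondecreasing in $\tau$. Propositions \ref{prop:sharp} and \ref{prop:diffuse} therefore give $\cF_\eps\ge e_{*,\eps}|\T|$ on every torus. By Proposition \ref{prop:ub}, equality is attained by a periodic cylinder or by a plane.

Dilate this configuration by a factor $z>0$. Its energy per projected area is a polynomial in $1/z$, and by the lower bound it is minimal at $z=1$. For some $z=1+O(L^{-1})$ the dilated period divides $L$. This gives a competitor over $\T_L$ with energy per area $e_{*,\eps}+O(L^{-2})$.
\end{proof}

We complete the picture with the case of large coupling.

\begin{proposition}\label{prop:tubes}
Let $\eps\ge0$ and $\tau>0$. If $\lambda=\sqrt2$, then $L^{-2}\inf_{\cA_\eps(\T_L)}\cF_\eps\to0$ as $L\to\infty$. If $\lambda>\sqrt2$, then $\inf_{\cA_\eps(\T)}\cF_\eps=-\infty$ for every $\T$.
\end{proposition}

\begin{proof}
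For $\lambda=\sqrt2$ we have $1+\frac12H^2-\lambda uH\ge0$ and $-\gamma\int K\ge0$, so $\cF_\eps\ge0$. The dilated loops belonging to $\lambda'\in(4/\pi,\sqrt2)$ have $uH>0$. They show that the upper limit is at most $\bar k^{-1}(\lambda')$, which tends to $0$ as $\lambda'\uparrow\sqrt2$.

For $\lambda>\sqrt2$ take $u\equiv1$. Replace a small disc in a horizontal plane by an immersed surface of revolution, consisting of a fixed base, a vertical cylinder of radius $1/\lambda$ and a fixed cap. The energy density on the cylinder is $1-\lambda^2/2<0$, and its length is arbitrary.
\end{proof}

\section{Characterization of minimizers}\label{sec:min}

\begin{proof}[Proof of Theorems \ref{th:sharp} and \ref{th:diffuse}: the cases of equality]
The listed configurations give equality by Proposition \ref{prop:ub}. Conversely, let $e:=e_{*,\eps}$ and suppose that $\cF_\eps(X,u)=e|\T|$. Then equality also holds for the line tension $\tau_\eps(e)\le\tau$. So (E1), (E2) and (E3), respectively (E3$'$), are satisfied. If $\tau>\tau_{c,\eps}$, then in addition $u$ is constant.

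By (E3) or (E3$'$), every point of $\Sigma\setminus U$ has a neighbourhood in which $u\equiv1$ or $u\equiv-1$.

\emph{Step 1: The flat case.}
Suppose that $k(\vt)$ vanishes somewhere. Then $e=1$, and the closed set $\{\vt=0\}$ is not empty. Near this set (E2) gives $|\nabla\vt|\le2\sin(\vt/2)\le\vt$ a.e. By Gronwall's lemma the set is open. Hence $\vt\equiv0$, and the membrane is a horizontal plane with $u\equiv\pm1$.

From now on we may assume that $k(\vt)\ge c>0$ on $\Sigma$. By (E1), the set $\Sigma\setminus U$ then has measure zero.

\emph{Step 2: The membrane is a cylinder.}
Since $A_{12}=A_{22}=0$, \eqref{eq:frame} shows that $\varphi$, and hence the horizontal vector $t$, is locally constant in $U$. We claim that the line field $\R t$ extends to a locally constant line field on $\Sigma$.

Near a point of $\Sigma\setminus U$ the membrane is the graph of a function $h\in C^1\cap W^{2,2}$, and $H=u(2-2e\nu_3)^{1/2}$ a.e.\ with constant $u$. This is a quasilinear elliptic equation for $h$ with continuous coefficients. Its right-hand side is a smooth function of $\nabla h$, because $k>0$. By $L^p$ and Schauder theory \cite[Lemma 9.16 and Theorem 9.19]{GT}, $h$ is smooth. In this neighbourhood $K=0$ and $H\ne0$, so $\ker A$ is a smooth line field. It equals $\R t$ on the dense open set $U$. Its derivative therefore vanishes, which proves the claim.

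As $\Sigma$ is connected, after a rotation $\nu\cdot\mathbf e_2\equiv0$, where $\mathbf e_2=(0,1,0)$. Locally, $X$ then parametrizes a cylinder with rulings parallel to $\mathbf e_2$. Thus the forms $(\mathbf e_2\times\nu)\cdot dX$ and $\mathbf e_2\cdot dX$ are closed. Their primitives $(s,y)$ define a $C^1$ local isometry from the universal cover of $\Sigma$ to $\R^2$. By completeness it is a covering map, and hence a diffeomorphism. In these coordinates the lift of $X$ has the form \eqref{eq:cyl}, up to a translation. By (E3) or (E3$'$), $u$ depends only on $s$.

\emph{Step 3: The profile.}
Let $\vt_1:=\vt_*$ if $\eps=0$, and $\vt_1:=\Theta(1)$ if $\eps>0$. By a \emph{transition} we mean a jump of $u$ if $\eps=0$, and a component of $\{|u|<1\}$ if $\eps>0$. In the second case (E3$'$) and \eqref{eq:ncyl} show that each transition is a complete layer \eqref{eq:trans} or its negative, with $\psi$ taken modulo $2\pi$. In both cases the transitions are locally finite, and between them $\psi'=uk(\psi)$ with $|\psi'|\ge c$. Modulo $2\pi$, a transition from $1$ to $-1$ begins and ends at $\psi=\vt_1$, and one from $-1$ to $1$ begins and ends at $\psi=-\vt_1$.

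It follows that $\psi$ passes through $2\pi\Z$ after each transition, and also if there is no transition. Hence $k(0)>0$, that is, $e<1$. In case (2) we have $e=1$, so only the planes from Step 1 remain. In case (3) the function $u$ is constant, and we obtain the loops.

In case (1) we have $e<\bar e$, so $\vt\le\vt_0<\pi$ and we may assume $|\psi|<\pi$. Suppose that $|\psi|>\vt_1$ at a point outside the transitions. Follow \eqref{eq:ode} from there in the direction in which $|\psi|$ increases. No transition can occur before $|\psi|$ reaches $\pi$, which is a contradiction. So a transition takes place each time $\psi$ reaches $\pm\vt_1$, and we obtain the stripes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:graph}]
For a graph we have $\gen=1$ and $\max\vt<\frac\pi2$. So $S$, $\mu$ and $T$ need to be constructed only for $\vt\in[0,\frac\pi2)$, and can be extended in any admissible way beyond $\max\vt$. We put $\vt_0:=\frac\pi2$ if $S_0$ has no smaller positive zero.

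In the calibration on this interval, the condition $\lambda\le\bar k(e)$ was used only to prove $P>0$ in Lemma \ref{lem:mu}. On $(0,\frac\pi2)$ this inequality holds for all $e\in(\underline e,1]$ and $\lambda<\sqrt2$. Indeed,
\[
\frac{S_0'(\vt)}{\cos\vt}=\frac{\lambda-\sqrt2}{\cos\vt}+\frac{2e}{\sqrt2+k(\vt)}
\]
is strictly decreasing there, and therefore
\[
S_0(\vt)=\int_0^\vt\frac{S_0'(\psi)}{\cos\psi}\cos\psi\,d\psi>S_0'(\vt)\tan\vt .
\]
All the preceding arguments thus apply with $\bar e=1$. The planes and stripes are graphs, and in Step 3 above the bound $|\psi|<\pi$ is automatic.
\end{proof}

\end{document}
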